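\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\PP}{{\sf P}}
\newcommand{\EE}{{\sf E}}
\newcommand{\var}{{\rm var}}
\newcommand{\eps}{\varepsilon}

\title{Sharp and optimal Poisson approximations for the Ewens sampling formula with a large mutation parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_b(n)$ be the total variation distance between the first $b$ component counts of a Ewens partition of $n$ and independent Poisson variables with means $\theta/j$. We find its leading term as $\theta\to\infty$, with relative error $O(\theta^{-1/2})$ and with no restriction on $n$ or $b$. For $\theta\ge2$, the distance tends to zero exactly when $b=o(n/\theta^{3/2})$. Exponentially tilted means enlarge this range to $b=o(n/\theta)$, and we find the leading term of the corresponding distance for every $b$ as $n,\theta\to\infty$. No other Poisson means are asymptotically better. If $b\to\infty$ and $\theta=o(n^2)$, then no independent variables of any kind are asymptotically better.
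\end{abstract}

\section{Introduction}
Write $C_j^n$ for the number of components of size $j$ in a random partition of a positive integer $n$, and put ${\bf C}_b^n=(C_1^n,\ldots,C_b^n)$ for $1\le b\le n$. The {\it Ewens sampling formula} \cite{E} with mutation parameter $\theta>0$ is the law
\begin{equation}\label{ESF}
\PP({\bf C}_n^n={\bf a}_n)=\frac{1}{w_n}\prod_{j=1}^n\frac{(\theta/j)^{a_j}}{a_j!}\,1\Big\{\sum_{j=1}^nja_j=n\Big\},\qquad w_n=\frac{\Gamma(n+\theta)}{\Gamma(\theta)\,n!}.
\end{equation}
It governs the allele multiplicities in a neutral sample, and also the cycle type of a permutation in which each cycle has weight $\theta$. The small components are classically compared with independent Poisson variables $Z_j$ of means $\theta/j$. With ${\bf Z}_b=(Z_1,\ldots,Z_b)$, the error is
\[ d_b(n)=d_{TV}({\bf C}_b^n,{\bf Z}_b). \]

This distance is well understood for fixed $\theta$. Tsukuda \cite{T} studied it when $\theta$ grows with $n$. For $\theta\to\infty$, his main theorem gives $d_b(n)=o(b\theta^2/n)$ provided that $b=o(n/(\theta^2\log n))$. This leaves open both the order of $d_b(n)$ and the range in which the approximation is valid. We answer three questions.

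The first is the size of $d_b(n)$. Theorem \ref{main} states that, for all $\theta\ge1$ and all $1\le b\le n$,
\[ d_b(n)=\Big\{2\Phi\Big(\frac{\theta^{3/2}\sqrt{b(b+1)}}{2\sqrt2\,n}\Big)-1\Big\}\big(1+O(\theta^{-1/2})\big), \]
where $\Phi$ is the standard normal distribution function. Theorem \ref{small} supplies the leading term for bounded $\theta$ as well.

The second is how much is gained by changing the means. Let $Y_1,Y_2,\ldots$ be independent Poisson variables with
\begin{equation}\label{tilt}
\EE[Y_j]=\lambda_j=\frac{\theta x^j}{j},\qquad x=\frac{n}{n+\theta-1},
\end{equation}
and let $d_b^*(n)=d_{TV}({\bf C}_b^n,{\bf Y}_b)$. Theorem \ref{tilted} gives the leading term of $d_b^*(n)$ for every $b$ as $n,\theta\to\infty$. For $b=o(n/\theta)$, it is $\theta^2b(b+1)/(2\sqrt{2\pi e}\,n^2)$.

The third is whether anything better is possible. Let $d_b^{\rm ind}(n)$ be the infimum of $d_{TV}({\bf C}_b^n,{\bf X})$ over all vectors ${\bf X}$ of independent nonnegative integer-valued variables. Let $d_b^{\rm Po}(n)$ be the infimum over those with Poisson coordinates. Theorem \ref{opt} shows that $d_b^{\rm Po}(n)\sim d_b^*(n)$ whenever $n,\theta\to\infty$, and that $d_b^{\rm ind}(n)\sim d_b^*(n)$ if also $b\to\infty$ and $\theta=o(n^2)$.

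\subsection{Notations}
The letters $c,K$ denote positive constants that may change from line to line. In Sections \ref{sec3} and \ref{sec4} they are absolute, as are the constants in $O(\cdot)$. Afterwards they may depend on the sequence of parameters under consideration. We write $f\asymp g$ when $f=O(g)$ and $g=O(f)$, and $f\sim g$ when $f/g\to1$. The variable $N$ is standard normal with density $\phi$, the symbol $\Rightarrow$ means weak convergence, and $\Delta f(a)=f(a+1)-f(a)$. We use the weighted sums
\[ S=\sum_{j=1}^bjC_j^n,\qquad T=\sum_{j=1}^bjZ_j,\qquad U=\sum_{j=1}^bjY_j. \]
Here $\EE[T]=\theta b$, and we set
\[ \sigma_0^2=\var(T)=\frac{\theta b(b+1)}2,\quad \mu=\EE[U],\quad \sigma^2=\var(U),\quad V=U-\mu,\quad W=\frac V\sigma. \]
Errors are expressed through
\[ \eps=\frac{(1+\theta)b}{n},\qquad \alpha=|\theta-1|+e^{-n/b}. \]

\subsection{Asymptotic settings}
Limits are taken along arbitrary sequences of triples $(n,\theta,b)$ with $1\le b\le n$. No monotonicity is assumed. As in \cite{T}, Cases A, B and C mean that $n/\theta$ tends to infinity, to a positive constant and to zero, respectively.

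\subsection{Organization}
Section \ref{sec2} describes earlier work and the standard tools that we need. Section \ref{sec3} expands the likelihood ratio of ${\bf C}_b^n$ with respect to ${\bf Y}_b$, uniformly in $\theta$. The three questions are then treated in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}. A local limit theorem is proved in the Appendix.

\section{Results in the literature}\label{sec2}
\subsection{The classical means}
Arratia, Barbour and Tavar\'e \cite{ABT} used the Feller coupling to prove that
\[ d_b(n)\le\frac{b\theta}{\theta+n}\Big(\theta+\frac n{\theta+n-b}\Big). \]
For large $\theta$, this bound is small only when $b=o(n/\theta^2)$. For fixed $\theta$ and $b=o(n/\log n)$, Arratia, Stark and Tavar\'e \cite{AST} obtained
\begin{equation}\label{AST}
d_b(n)=\frac{|\theta-1|}{2n}\EE|T-\theta b|+o\Big(\frac bn\Big).
\end{equation}
Still for fixed $\theta$, the range $b=o(n)$ is treated in the monograph \cite{book}, and Stark \cite{S} found the limit of $d_b(n)$ when $b/n$ tends to a positive constant. At $\theta=1$ the distance decays superexponentially in $n/b$ \cite{AT92}.

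Theorem 5.8 of \cite{T} establishes \eqref{AST} with the error $o(b\theta^2/n)$, for nondecreasing $\theta\ge1$ and $b=o(n/(\theta^2\log n))$. The first term has order $b\theta^{3/2}/n$ when $\theta\to\infty$, so it is then absorbed by the error.

\subsection{Tilted means}
The free parameter $x$ in the means $\theta x^j/j$ goes back to Shepp and Lloyd \cite{SL} and Watterson \cite{W}. Arratia and Tavar\'e \cite{AT94} reduce the total variation distance to a one-dimensional likelihood ratio, and they give heuristics for choosing $x$ and for predicting the resulting accuracy. We use their reduction. Storm and Zeindler \cite{SZ} considered polynomially growing cycle weights, and proved that Poisson approximation holds exactly when $b$ is small compared with the typical cycle length. Our threshold $n/\theta$ is the analogue of theirs.

Diaconis and Freedman \cite{DF} studied the first $k$ of $n$ independent identically distributed variables from an exponential family, conditioned on their sum. They found a distance asymptotic to $k\,\EE|1-N^2|/(4n)$ when $k\to\infty$ and $k=o(n)$. They also treated $k$ proportional to $n$, and approximation by mixtures within the family. The Gaussian expressions in Section \ref{sec5} are of the form that they found. Their theorems do not apply to our triangular array, and Section \ref{sec6} concerns arbitrary product measures.

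\subsection{Auxiliary results}\label{aux}
We use three standard facts.

(a) {\it The Feller coupling} \cite{ABT}. For every sample size $m$, there are a coupling and a random index $J$ such that $C_j^m\le Z_j+1\{J=j\}$ for all $j$. Hence $\sum_{j\le b}jC_j^m$ is stochastically dominated by $T+b$.

(b) {\it Normal approximation} \cite[Chapter 3]{CGS}. Let $X=\sum X_i$ have variance one, where the $X_i$ are independent and centered, and let $\delta=\sum\EE|X_i|^3$. Then $\sup_y|\PP(X\le y)-\Phi(y)|\le K\delta$, and $|\EE f(X)-\EE f(N)|\le K\delta$ for every $1$-Lipschitz $f$. By infinite divisibility, the same bounds hold for a standardized sum $\sum jP_j$ of independent Poisson variables with means $\nu_j$, with $\delta=\sum j^3\nu_j/(\sum j^2\nu_j)^{3/2}$.

(c) {\it The Marcinkiewicz--Zygmund inequality} \cite[Section 10.3]{CT}. Independent, integrable, centered variables satisfy $\EE(\sum X_i^2)^{1/2}\le K\EE|\sum X_i|$. Consequently $\sum_{i=1}^k\EE|X_i|\le K\sqrt k\,\EE|\sum_{i=1}^kX_i|$.

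\section{Preliminary results}\label{sec3}
\subsection{The likelihood ratio and moments}
Let $g_m$ be the coefficient of $\zeta^m$ in $g(\zeta)=\exp(\theta\sum_{j>b}\zeta^j/j)$, with $g_m=0$ for $m<0$. Define
\[ L(a)=e^{\lambda_1+\cdots+\lambda_b}\,\frac{x^{-a}g_{n-a}}{w_n}. \]
Put $\pi_k=0$ for $k>n$, and
\begin{equation}\label{pi}
\pi_k=\frac{x^{-k}w_{n-k}}{w_n}=\prod_{i=0}^{k-1}\Big(1-\frac{i(\theta-1)}{n(n+\theta-1-i)}\Big)\qquad(0\le k\le n).
\end{equation}
Summing \eqref{ESF} over the components larger than $b$ gives, for $0\le k<n$ and $a=\sum_{j\le b}ja_j$,
\begin{equation}\label{LR}
\pi_k\,\PP({\bf C}_b^{n-k}={\bf a}_b)=L(a+k)\,\PP({\bf Y}_b={\bf a}_b).
\end{equation}
In particular $d_b^*(n)=\frac12\EE|L(U)-1|$. In this notation, Watterson's moment formula \cite{W} reads
\begin{equation}\label{fm}
\EE\prod_j\binom{C_j^n}{k_j}=\pi_k\prod_j\frac{\lambda_j^{k_j}}{k_j!},\qquad k=\sum_jjk_j.
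\end{equation}
For every set $B$ of sizes, it implies that
\begin{equation}\label{var}
\var\Big(\sum_{j\in B}jC_j^n\Big)=\sum_{j\in B}j^2\lambda_j\pi_j+\sum_{i,j\in B}ij\lambda_i\lambda_j(\pi_{i+j}-\pi_i\pi_j).
\end{equation}
For $\theta\ge1$, the factors in \eqref{pi} lie in $(0,1]$ and are nonincreasing in $i$, so
\begin{equation}\label{neg}
\pi_k\le1,\qquad\pi_{i+j}\le\pi_i\pi_j\qquad(\theta\ge1).
\end{equation}

In the rest of this section, $\theta>0$ is arbitrary and $\eps\le\eps_0$, where $\eps_0$ is a sufficiently small absolute constant. Put
\[ u=\frac nb,\qquad v=b\sqrt{1+\theta},\qquad\beta=\frac{\theta-1}{2n^2},\qquad\gamma=\frac\alpha{n^2}. \]
We shall often use the relations $u\ge(1+\theta)/\eps_0$, $|\beta|\le\gamma$, $\gamma bn\le2\eps$, $\gamma v^2\le2\eps^2$ and $1/n\le v/n\le\eps$. For $k\le2b$, we have
\begin{equation}\label{logpi}
x^k=1+O(\eps),\qquad\log\pi_k=-\beta k(k-1)(1+O(\eps)).
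\end{equation}
In particular $\mu\asymp\theta b$ and $\sigma^2\asymp\sigma_0^2\asymp\theta b^2$.

\begin{lem}\label{mom}
(i) $\EE|V|^k=O(\sigma^2v^{k-2})$ for $k=1,2,3,4$, and $\EE|T-\theta b|\asymp\sigma_0^2/v$.\\
(ii) $\EE[S]-\mu=O(\eps v)$ and $\EE(S-\mu)^2=O(v^2)$.\\
(iii) Each of $U$, $S$ and $S'=\sum_{j\le b}jC_j^{n-b}$ exceeds $n/2$ with probability $O(\gamma\eps\min(\sigma^2,b^2))$.
\end{lem}

\begin{proof}
(i) We have $\EE|V|\le\min(\sigma,2\mu)=O(\sigma^2/v)$ and $\EE V^4=3\sigma^4+\sum_{j\le b}j^4\lambda_j=O(\sigma^2v^2)$. The Cauchy--Schwarz inequality gives the case $k=3$. The same bounds hold for $T-\theta b$, and H\"older's inequality gives $\EE|T-\theta b|\ge\sigma_0^3/\{\EE(T-\theta b)^4\}^{1/2}\ge c\sigma_0^2/v$.

(ii) By \eqref{fm}, \eqref{var} and \eqref{logpi}, $\EE[S]-\mu=O(\mu\gamma b^2)=O(\eps^2b)$ and $\var(S)=O(\sigma^2+\mu^2\gamma b^2)=O(v^2)$.

(iii) Let $X$ be $T$ or $U$. For $t>0$, convexity gives
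\[ \log\EE e^{tX}\le2\theta\sum_{j\le b}\frac{e^{tj}-1}{j}\le2\theta e^{tb}. \]
Taking $e^{tb}=u/(6\theta)$, we get
\[ \PP(X\ge n/3)\le(6e\theta/u)^{u/3}\le\theta(6e\eps_0)^{u/3}\le\theta e^{-2u}. \]
By the Feller coupling, this also bounds $\PP(S>n/2)$ and $\PP(S'>n/2)$. Finally, $\gamma\eps\min(\sigma^2,b^2)\ge c\theta e^{-u}u^{-3}$.
\end{proof}

\subsection{A uniform expansion}
The coefficients $g_m$ satisfy a classical delay recursion. For their logarithmic differences, the recursion is a contraction with factor $O(\eps)$. This is the source of uniformity in $\theta$.

\begin{lem}\label{curv}
Let $y_m=\log(g_m/g_{m-1})$. For $9n/20\le m\le n$,
\[ y_m-y_{m-1}=-\frac{\theta-1}{m^2}+O(\gamma\eps). \]
\end{lem}

\begin{proof}
The equation $(1-\zeta)g'(\zeta)=\theta\zeta^bg(\zeta)$ gives
\[ mg_m-(m-1)g_{m-1}=\theta g_{m-b-1}. \]
Thus $mg_m$ is nondecreasing. It is positive for $m>b$. For $m\ge2b+2$, put $r_m=e^{y_m}-1$ and $A_m=\sum_{k=m-b}^{m-1}y_k$. Then
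\begin{equation}\label{rec}
mr_m=\theta-1+\theta(e^{-A_m}-1),\qquad 0<e^{-A_m}=\frac{g_{m-b-1}}{g_{m-1}}\le\frac{m-1}{m-b-1}\le2.
\end{equation}
Hence $r_m$ and $y_m$ are $O((1+\theta)/n)$ for $m\ge n/20$, and $A_m=O(\eps)$ for $m\ge n/10$.

Let $M_1(t)=\max_{t\le m\le n}|y_m|$. By \eqref{rec},
\[ M_1(t)\le K|\theta-1|/n+K\eps M_1(t-b)\qquad(n/10\le t\le n). \]
For small $\eps_0$, we have $K\eps\le1/2$ and
\begin{equation}\label{contr}
(1+\theta)(K\eps)^{\lfloor u/10\rfloor}\le ue^{-2u}\le e^{-u}.
\end{equation}
Iterating $\lfloor u/10\rfloor$ times therefore yields $M_1(n/5)=O(\alpha/n)$. Substitution in \eqref{rec} gives $r_m=(\theta-1)/m+O(\eps\alpha/n)$ for $n/4\le m\le n$.

Subtracting two consecutive instances of \eqref{rec}, we find
\[ m(r_m-r_{m-1})=-r_{m-1}+\theta(e^{-A_m}-e^{-A_{m-1}}). \]
Also $y_m-y_{m-1}=(1+O(\eps))(r_m-r_{m-1})$. So, for $3n/10\le m\le n$,
\begin{equation}\label{rec2}
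y_m-y_{m-1}=-\frac{\theta-1}{m^2}+O(\gamma\eps)+O\Big(\frac\theta n|y_{m-1}-y_{m-b-1}|\Big).
\end{equation}
Let $M_2(t)=\max_{t\le m\le n}|y_m-y_{m-1}|$. The bound on $M_1$ and \eqref{rec2} show that $M_2(3n/10)=O((1+\theta)\gamma)$. By telescoping, the last term of \eqref{rec2} is also $O(\eps M_2(m-b))$. Hence $M_2(t)\le K\gamma+K\eps M_2(t-b)$ for $t\ge3n/10$. A second iteration, using \eqref{contr}, gives $M_2(2n/5)=O(\gamma)$. The last term of \eqref{rec2} is thus $O(\gamma\eps)$ for $m\ge9n/20$.
\end{proof}

\begin{prop}\label{exp}
For all $\theta>0$ and $\eps\le\eps_0$,
\[ \EE\big|L(U)-1+\beta(V^2-V-\sigma^2)\big|=O(\gamma\eps\sigma^2). \]
Consequently,
\begin{equation}\label{dstar}
d_b^*(n)=\frac{|\theta-1|}{4n^2}\EE|V^2-V-\sigma^2|+O\Big(\frac{\eps\alpha\theta b^2}{n^2}\Big)=O\Big(\frac{\alpha\theta b^2}{n^2}\Big).
\end{equation}
\end{prop}

\begin{proof}
For integers $0\le a\le n/2+b$, Lemma \ref{curv} gives
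\begin{equation}\label{d2}
\Delta^2\log L(a)=-\frac{\theta-1}{(n-a)^2}+O(\gamma\eps)=-2\beta+O\big(\gamma(\eps+a/n)\big).
\end{equation}
Put $z=a-\mu$ and $a_0=\lfloor\mu\rfloor$. Write
\[ \log L(a)=k_0+H(a),\qquad H(a)=k_1z-\beta(z^2-z)+\eta(a), \]
where $k_0,k_1$ are determined by $\eta(a_0)=\eta(a_0+1)=0$. We have $\mu/n=O(\eps)$, and $(a-a_0)(a-a_0-1)\le2z^2$ for integers $a$. Summing \eqref{d2} once and twice therefore gives
\begin{equation}\label{eta}
\Delta\eta(a)=O\big(\gamma(|z|+1)(\eps+|z|/n)\big),\qquad\eta(a)=O\big(\gamma z^2(\eps+|z|/n)\big).
\end{equation}

{\it The slope $k_1$.} Let $0\le a\le n/2$. Since $\gamma b(|z|+b)=O(\eps)$, the first bound in \eqref{eta} implies that
\[ \frac{L(a+b)}{L(a)}=e^{bk_1-\beta b(b-1)}\Big\{1-2\beta bz+O\big(\gamma b(|z|+b)(\eps+|z|/n)\big)\Big\}. \]
Multiply by $\PP(S=a)=L(a)\PP(U=a)$ and sum over $a\le n/2$. By \eqref{LR}, the left side becomes $\pi_b\PP(S'\le n/2)$. By Lemma \ref{mom} (ii), (iii) and $S\le n$, the expression in braces sums to $1+O(\gamma b\eps v)$. Taking logarithms and using \eqref{logpi} and Lemma \ref{mom} (iii), we obtain
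\[ k_1=O(\gamma\eps v). \]
In particular, $H(a)=O(\gamma(z^2+v|z|))$ for $a\le n/2$.

{\it An upper bound for $H$.} We claim that $H(a)\le K$ for $a\le n/2$. If $\theta\le2$, this follows from $\gamma\le2/n^2$. If $\theta>2$, then $\gamma\le4\beta$, and \eqref{d2} gives $\Delta^2H\le-\beta$. Since $H(a_0)$ and $H(a_0+1)$ are $O(\beta v)$,
\[ H(a)\le K\beta v(1+|a-a_0|)-\frac\beta2(a-a_0)(a-a_0-1). \]
The maximum of the right side is $O(\beta v^2)=O(1)$, which proves the claim. Hence $e^H=1+H+O(H^2)$ for $a\le n/2$.

{\it Normalization.} Let $I=1\{U\le n/2\}$. The estimates above, and $V\ge n/3$ on $\{U>n/2\}$, show that $\EE|e^{H(U)}I-1+\beta(V^2-V)|$ is at most a constant times
\[ \gamma\eps v\,\EE|V|+\gamma\eps\,\EE V^2+\frac\gamma n\EE|V|^3+\gamma^2\EE[V^4+v^2V^2]+\PP(U>n/2). \]
By Lemma \ref{mom}, this is $O(\gamma\eps\sigma^2)$. Thus $\EE[e^{H(U)}I]=1-\beta\sigma^2+O(\gamma\eps\sigma^2)$. As $\gamma\sigma^2=O(\eps^2)$, it follows that
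\[ e^{k_0}=\frac{\PP(S\le n/2)}{\EE[e^{H(U)}I]}=1+\beta\sigma^2+O(\gamma\eps\sigma^2). \]
Multiplying the two expansions proves the first assertion with $L(U)I$ in place of $L(U)$. The omitted part has expectation $\PP(S>n/2)=O(\gamma\eps\sigma^2)$. Formula \eqref{dstar} follows from $d_b^*(n)=\frac12\EE|L(U)-1|$ and Lemma \ref{mom} (i).
\end{proof}

\section{Poisson approximation with the classical means}\label{sec4}
Put $D=d_{TV}({\bf Y}_b,{\bf Z}_b)$. The triangle inequality gives
\begin{equation}\label{tri}
|d_b(n)-D|\le d_b^*(n),
\end{equation}
so Proposition \ref{exp} reduces the problem to a comparison of two Poisson vectors. Let
\[ \kappa=-\log x,\qquad\psi=\theta\sum_{j\le b}\frac{e^{-\kappa j}-1+\kappa j}j,\qquad f(y)=(1-e^{-y})^+. \]
The likelihood ratio of ${\bf Y}_b$ with respect to ${\bf Z}_b$ is $\exp\{-\kappa(T-\theta b)-\psi\}$. Therefore
\begin{equation}\label{D}
D=\EE f\big(\kappa(T-\theta b)+\psi\big).
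\end{equation}
For $\eps\le\eps_0$, Taylor expansion gives
\begin{equation}\label{tay}
\kappa=\frac{\theta-1}n(1+O(\eps)),\quad\psi=\frac{\kappa^2\sigma_0^2}2(1+O(\eps)),\quad\theta b-\mu=\kappa\sigma_0^2(1+O(\eps)),
\end{equation}
and $\sigma=\sigma_0(1+O(\eps))$.

\begin{thm}\label{small}
There is an absolute constant $\eps_0>0$ such that, for all $\theta>0$ and $(1+\theta)b\le\eps_0n$,
\[ d_b(n)=\frac{\EE|T-\theta b|}{2n}\Big\{|\theta-1|+O\Big(\big(|\theta-1|+e^{-n/b}\big)\frac{(1+\theta)^{3/2}b}n\Big)\Big\}. \]
\end{thm}

\begin{proof}
The function $f$ is $1$-Lipschitz, and $|f(y)-y^+|\le y^2/2$. Since $T-\theta b$ is centered, \eqref{D} and \eqref{tay} give $D=\frac12|\kappa|\EE|T-\theta b|+O(\kappa^2\sigma_0^2)$. Together with \eqref{tri} and \eqref{dstar}, this yields
\[ d_b(n)=\frac{|\theta-1|}{2n}\EE|T-\theta b|\,(1+O(\eps))+O\Big(\frac{\alpha(1+\theta)\sigma_0^2}{n^2}\Big). \]
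Now use $\sigma_0^2=O(v\,\EE|T-\theta b|)$ from Lemma \ref{mom} (i).
\end{proof}

For $\theta\ge1$, the absolute error here is $O(\theta^3b^2/n^2)$, so Theorem \ref{small} contains Theorem 5.8 of \cite{T}. The next theorem removes all restrictions on $n$ and $b$.

\begin{thm}\label{main}
Let $\tau=\theta\sigma_0/n=\theta^{3/2}\sqrt{b(b+1)/2}\,/n$. For all $\theta\ge1$ and $1\le b\le n$,
\begin{equation}\label{profile}
d_b(n)=\{2\Phi(\tau/2)-1\}\big(1+O(\theta^{-1/2})\big).
\end{equation}
For all $\theta\ge2$ and $1\le b\le n$,
\begin{equation}\label{order}
d_b(n)\asymp\min\big(1,\theta^{3/2}b/n\big).
\end{equation}
\end{thm}

\begin{proof}
Note that $\tau\asymp\sqrt\theta\,\eps$ and $2\Phi(\tau/2)-1\asymp\min(1,\tau)$. For bounded $\theta$, \eqref{profile} only asserts that $d_b(n)=O(b/n)$. This follows from Theorem \ref{small} if $\eps\le\eps_0$, and is trivial otherwise. In proving \eqref{profile}, we may therefore assume that $\theta$ exceeds a large absolute constant.

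Suppose first that $\eps\le\eps_0\theta^{-1/4}$. By \eqref{dstar}, $d_b^*(n)=O(\eps^2)=O(\theta^{-1/2}\min(1,\tau))$. It is thus enough to prove \eqref{profile} for $D$. Fact (b) of Subsection \ref{aux} applies to both $T$ and $U$ with $\delta=O(\theta^{-1/2})$.

If $\tau\le1$, then $\eps=O(\theta^{-1/2})$, and \eqref{tay} gives $\kappa\sigma_0=\tau+O(\tau\theta^{-1/2})$ and $\psi=\tau^2/2+O(\tau\theta^{-1/2})$. Applying the Lipschitz form of (b) to \eqref{D}, we get
\[ D=\EE f(\tau N+\tau^2/2)+O(\tau\theta^{-1/2})=2\Phi(\tau/2)-1+O(\tau\theta^{-1/2}). \]

If $\tau>1$, put $y=\theta b-\psi/\kappa$. The likelihood ratio is at least one exactly on $\{T\le y\}$, so
\[ D=\PP(U\le y)-\PP(T\le y)=\Phi(z_1)+\Phi(z_2)-1+O(\theta^{-1/2}), \]
where $z_1=(y-\mu)/\sigma$ and $z_2=(\theta b-y)/\sigma_0$. By \eqref{tay}, $z_i=\frac\tau2(1+O(\eps+1/\theta))$. Hence $z_i\ge\tau/4$ and
\[ \Phi(z_i)-\Phi(\tau/2)=O\big(\theta^{-1/2}\tau^2e^{-\tau^2/32}\big)=O(\theta^{-1/2}). \]

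Suppose next that $\eps>\eps_0\theta^{-1/4}$. Then $\tau\ge c\theta^{1/4}$, and it suffices to show that $1-d_b(n)=O(\theta^{-1/2})$. For $t>0$, expand
\[ e^{tS}=\prod_{j\le b}\sum_{k_j\ge0}\binom{C_j^n}{k_j}(e^{tj}-1)^{k_j}. \]
By \eqref{fm} and \eqref{neg}, $\EE e^{tS}\le\EE e^{tU}$. So, for every real $y$,
\[ 1-d_b(n)\le\PP(S\ge y)+\PP(T<y)\le e^{-ty}\EE e^{tU}+e^{ty}\EE e^{-tT}. \]
Take $t=\kappa/2$ and minimize over $y$. This gives
\[ 1-d_b(n)\le2\exp\Big\{-\frac\theta2\sum_{j\le b}\frac{(1-x^{j/2})^2}j\Big\}\le2\exp\Big\{-\frac\theta4(1-x^{b/2})^2\Big\}, \]
because $1-x^{j/2}\ge(j/b)(1-x^{b/2})$ by concavity. Since $x^{-b}\ge1+\eps/3$, we have $1-x^{b/2}\ge c\min(1,\eps)$. Thus $1-d_b(n)\le2e^{-c\sqrt\theta}$, and \eqref{profile} is proved.

Formula \eqref{profile} gives \eqref{order}, except for the lower bound when $\theta$ lies in a fixed interval $[2,\theta_1]$. For such $\theta$, Theorem \ref{small} provides $c_0>0$ such that $d_b(n)\ge cb/n$ for $b\le c_0n$. If $b>c_0n\ge1$, then $d_b(n)\ge d_{\lfloor c_0n\rfloor}(n)\ge c$. If $c_0n<1$, then $d_b(n)\ge\PP(Z_1>n)\ge c$.
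\end{proof}

The two theorems combine into one formula.

\begin{cor}\label{one}
If $|\theta-1|$ is bounded away from zero and $\theta+n/b\to\infty$, then
\[ d_b(n)\sim2\Phi\Big(\sqrt{\frac\pi8}\,\frac{|\theta-1|}n\EE|T-\theta b|\Big)-1. \]
\end{cor}

\begin{proof}
By passing to subsequences, we may assume that $\theta$ is bounded or tends to infinity. In the first case, use Theorem \ref{small} and $2\Phi(z)-1\sim z\sqrt{2/\pi}$ as $z\to0$. In the second, use Theorem \ref{main} and $\EE|T-\theta b|\sim\sigma_0\sqrt{2/\pi}$.
\end{proof}

\begin{rem}
The corollary omits the regime in which $\theta$ and $n/b$ are both bounded, which is the subject of \cite{S}. Some condition near $\theta=1$ is needed, since the right side vanishes at $\theta=1$. For $b=o(n)$ and bounded $\theta$, Theorem \ref{small} shows that $|\theta-1|\ge e^{-n/b}$ is enough.
\end{rem}

\begin{rem}
For fixed $b$, the approximation is valid throughout $2\le\theta=o(n^{2/3})$. Corollary 5.5 of \cite{T} requires $\theta=o(n^{1/2})$ for $\PP({\bf C}_b^n={\bf a}_b)\sim\PP({\bf Z}_b={\bf a}_b)$ at fixed ${\bf a}_b$. The two statements are compatible, because a fixed point lies far in the tail of both laws when $\theta\to\infty$.
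\end{rem}

\section{Poisson approximation with tilted means}\label{sec5}
From now on $n,\theta\to\infty$, so $x<1$. Let $R=\sum_{j>b}jY_j$. By \eqref{ESF}, the law of $(C_j^n)_{j\ge1}$ is that of $(Y_j)_{j\ge1}$ given $U+R=n$. In particular,
\begin{equation}\label{cond}
L(a)=\frac{\PP(R=n-a)}{\PP(U+R=n)}.
\end{equation}
The sum $U+R$ is negative binomial, with variance $s^2=\theta x/(1-x)^2$ and mean $n+n/(\theta-1)=n+o(s)$. Stirling's formula gives
\begin{equation}\label{stir}
\PP(U+R=n)=(1-x)^\theta x^nw_n\sim(1-x)\sqrt{\frac{n+\theta-1}{2\pi n(\theta-1)}}\sim\frac1{s\sqrt{2\pi}}.
\end{equation}
The fraction of the variance carried by the first $b$ coordinates is
\[ \rho=\sigma^2/s^2=1-x^b\{1+b(1-x)\}. \]
The normal law $N(0,1-\rho)$ has density
\[ \ell_\rho(w)=(1-\rho)^{-1/2}\exp\Big(-\frac{\rho w^2}{2(1-\rho)}\Big) \]
with respect to $N(0,1)$. The total variation distance between these two laws is
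\[ G(\rho)=2\Phi\Big(\frac{a_\rho}{\sqrt{1-\rho}}\Big)-2\Phi(a_\rho),\qquad a_\rho=\Big(\frac{1-\rho}\rho\log\frac1{1-\rho}\Big)^{1/2}. \]
The function $G$ is continuous and positive on $(0,1)$. It satisfies $G(\rho)\sim\phi(1)\rho$ as $\rho\to0$, and $G(\rho)\to1$ as $\rho\to1$.

To prove an asymptotic equivalence, we may pass to subsequences. It therefore suffices to consider three regimes.

{\it Regime I: $\eps\to0$.} Here $\sigma\sim\sigma_0$ and $s^2\sim n^2/\theta$, so
\begin{equation}\label{rho}
\rho\sim2\beta\sigma^2\sim\frac{\theta^2b(b+1)}{2n^2}\to0.
\end{equation}

{\it Regime II: $\eps\asymp1$.} Here $\theta=O(n)$, $b(1-x)\asymp1$ and $x^{3b}\ge e^{-3\eps}\ge c$. Hence $s^2$, $\sigma^2$ and $s_R^2=\var(R)$ are all of order $\theta b^2$. We may assume that $\rho\to\rho_0\in(0,1)$.

{\it Regime III: $\eps\to\infty$.} We may assume that $\theta=O(n)$ or $\theta/n\to\infty$. In the first case $b(1-x)\to\infty$, and in the second $x\to0$. Either way $\rho\to1$.

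In Regimes I and II, fact (b) gives $W\Rightarrow N$, and $\EE W^4=3+O(1/\theta)$.

\begin{lem}\label{L1}
In Regime I, $\EE|L(U)-1-\frac\rho2(1-W^2)|=o(\rho)$. In Regime II, $\EE|L(U)-\ell_{\rho_0}(W)|\to0$.
\end{lem}

\begin{proof}
The first assertion follows from Proposition \ref{exp}, \eqref{rho} and $\beta\EE|V|\le\beta\sigma=o(\rho)$.

In Regime II, we have $s_R^2=(1-\rho)s^2$ and $n-\EE[R]=\mu+o(s)$. So \eqref{cond}, \eqref{stir} and Lemma \ref{llt} give
\[ \sup_{0\le a<n}\big|L(a)-\ell_{\rho_0}((a-\mu)/\sigma)\big|\to0. \]
Moreover $n-\mu=\EE[R]+o(s)\ge c\theta b$, so $\PP(U\ge n)\to0$ by Chebyshev's inequality. Thus $L(U)-\ell_{\rho_0}(W)\to0$ in probability. Since $\ell_{\rho_0}$ is bounded and $L\ge0$, we get $\EE(\ell_{\rho_0}(W)-L(U))^+\to0$. The assertion follows because $\EE L(U)=1$ and $\EE\ell_{\rho_0}(W)\to1$.
\end{proof}

The next proposition deals with Case C. It shows that the singletons are then the only obstacle to Poisson approximation.

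\begin{prop}\label{caseC}
Let $n,\theta\to\infty$.\\
(i) The law of $(C_j^n)_{j\ge2}$ has density at most $(1+o(1))/(1-x)$ with respect to that of $(Y_j)_{j\ge2}$. In Case C, the total variation distance between these sequences tends to zero.\\
(ii) In Case C, $d_1^{\rm Po}(n)\to1$.
\end{prop}

\begin{proof}
(i) The density is at most $\max_m\PP(Y_1=m)/\PP(U+R=n)$. Since $\lambda_1=\theta x\to\infty$, \eqref{stir} shows that this is asymptotic to $s/\sqrt{\lambda_1}=1/(1-x)$. In Case C, $x\to0$.

(ii) By \eqref{pi}, \eqref{fm} and \eqref{var}, $\EE[C_1^n]=\lambda_1\sim n$ and
\[ \var(C_1^n)=\lambda_1-\lambda_1^2\frac{\theta-1}{n(n+\theta-2)}=o(n). \]
With probability tending to one, $C_1^n$ therefore belongs to a set of $o(\sqrt n)$ integers $m\ge n/2$. Every Poisson law gives the point $m$ a mass at most $e^{-m}m^m/m!\le m^{-1/2}$.
\end{proof}

\begin{thm}\label{tilted}
If $n,\theta\to\infty$, then $d_b^*(n)\sim G(\rho)$ uniformly in $1\le b\le n$. In particular, for $b=o(n/\theta)$,
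\[ d_b^*(n)\sim\frac{\theta^2b(b+1)}{2\sqrt{2\pi e}\,n^2}. \]
\end{thm}

\begin{proof}
In Regime I, Lemma \ref{L1} gives $d_b^*(n)\sim\frac\rho4\EE|1-N^2|=\phi(1)\rho$. In Regime II, it gives $d_b^*(n)\to\frac12\EE|\ell_{\rho_0}(N)-1|=G(\rho_0)$.

In Regime III, we must show that $d_b^*(n)\to1$. If $\theta/n\to\infty$, this follows from Proposition \ref{caseC} (ii). If $\theta=O(n)$, fix a large $M$ and put $b'=\lceil Mn/\theta\rceil$. Eventually $b'\le b$, and then $d_b^*(n)\ge d_{b'}^*(n)$. The triple $(n,\theta,b')$ is in Regime II. Its variance fraction is at least $1-(1+y)e^{-y}$, where $y=b'(1-x)\ge cM$ and $c$ does not depend on $M$. Letting $M\to\infty$ finishes the argument.
\end{proof}

\section{Optimality among independent approximations}\label{sec6}
Clearly $d_b^{\rm ind}(n)\le d_b^{\rm Po}(n)\le d_b^*(n)$. We now prove matching lower bounds, including the constant.

\begin{thm}\label{opt}
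Let $n,\theta\to\infty$.\\
(i) Uniformly in $1\le b\le n$, $d_b^{\rm Po}(n)\sim G(\rho)$.\\
(ii) If $b\to\infty$ and $n^2/\theta\to\infty$, then $d_b^{\rm ind}(n)\sim G(\rho)$.
\end{thm}

\begin{proof}
Let $P$ and $P^*$ be the laws of ${\bf C}_b^n$ and ${\bf Y}_b$. Let $Q$ be a competing product law, with Poisson factors in (i). We must show that $d_{TV}(P,Q)\ge(1-o(1))G(\rho)$. By Theorem \ref{tilted}, we may assume that
\begin{equation}\label{comp}
d_{TV}(P,Q)\le d_b^*(n).
\end{equation}
The idea is that $W$ is more concentrated under $P$ than under $P^*$, and that a product law with many factors cannot reproduce this effect.

{\it Division into blocks in Regimes I and II.} Fix an integer $k\ge16$.

In (i), give each counted component one of $k$ colors, independently and uniformly. Let block $i$ consist of the counts with color $i$. We apply this operation to all three laws. It preserves their likelihood ratios, and hence their distances. The blocks are independent under $P^*$ and under $Q$.

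In (ii), let block $i$ consist of the coordinates $j\equiv i\pmod k$. The sequence $j^2\lambda_j=\theta jx^j$ is unimodal, and it is $O(\sigma^2/b)$ for $j\le b$. So each block contributes $(1/k+o(1))\sigma^2$ to $\var(U)$.

In both cases, we have $P^*=\bigotimes_{i=1}^kP_i^*$, $Q=\bigotimes_{i=1}^kQ_i$ and $dP/dP^*=L(U)$. Moreover $W=\sum_iW_i$, where $W_i$ is the centered contribution of block $i$. Under $P^*$, we have $\sqrt kW_i\Rightarrow N$, with convergence of the second and fourth moments. Since $P_i^*$ has full support, we can write $dQ_i/dP_i^*=1+h_i$. In the next two steps, expectations are under $P^*$. Constants do not depend on $k$, and $o(\cdot)$ refers to the limit with $k$ fixed.

{\it Regime I.} By \eqref{comp}, $d_{TV}(Q,P^*)=O(\rho)$, so $\EE|h_i|=O(\rho)$. Expanding the product and using independence, we get
\begin{equation}\label{lin}
\EE\Big|\prod_i(1+h_i)-1-\sum_ih_i\Big|=o(\rho).
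\end{equation}
Hence $\EE|\sum_ih_i|=O(\rho)$, and fact (c) gives
\begin{equation}\label{MZ}
\sum_i\EE|h_i|=O(\sqrt k\rho).
\end{equation}
Let $q=2\Phi(1)-1$, and consider the test function
\[ F=\big(1\{|W|\le1\}-q\big)\prod_{i=1}^k1\{|W_i|\le k^{-1/3}\}. \]
The product of indicators vanishes with probability at most $k\PP(|N|>k^{1/6})+o(1)=O(k^{-2})+o(1)$. By Lemma \ref{L1} and the Cauchy--Schwarz inequality,
\[ \EE[(L(U)-1)F]=\frac\rho2\EE[(1-W^2)F]+o(\rho)=\rho\{\phi(1)+O(1/k)+o(1)\}. \]
The conditional expectation of $F$ given block $i$ is zero if $|W_i|>k^{-1/3}$. If $W_i=w$ with $|w|\le k^{-1/3}$, it equals
\[ \PP\big(|w+\sqrt{1-1/k}\,N|\le1\big)-q+O(k^{-2})+o(1), \]
uniformly in $w$. The probability in this display is an even function of $w$ with bounded second derivative, and it equals $q+O(1/k)$ at $w=0$. So the conditional expectation is uniformly $O(k^{-2/3})+o(1)$. By \eqref{MZ},
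\[ \sum_i|\EE[h_iF]|\le\rho\{Kk^{-1/6}+o(1)\}. \]
The function $F$ takes its values in an interval of length one. Using \eqref{lin}, we conclude that
\[ d_{TV}(P,Q)\ge\int F\,dP-\int F\,dQ\ge\rho\{\phi(1)-Kk^{-1/6}-o(1)\}. \]
Since $k$ is arbitrary, this is the required bound.

{\it Regime II.} By \eqref{comp}, $\EE\min(L(U),dQ/dP^*)\ge1-d_b^*(n)\ge c$. Lemma \ref{L1} allows us to replace $L(U)$ here by the bounded variable $\ell_{\rho_0}(W)$. Since $\min(y,y')\le\sqrt{yy'}$, it follows that
\[ \prod_i\mathcal A_i=\EE\sqrt{dQ/dP^*}\ge c,\qquad\text{where }\mathcal A_i=\EE\sqrt{1+h_i}. \]
Put $t_i=d_{TV}(Q_i,P_i^*)$. The Cauchy--Schwarz inequality gives $t_i^2\le1-\mathcal A_i^2\le-2\log\mathcal A_i$. Thus $\sum_it_i^2=O(1)$ and $\sum_it_i=O(\sqrt k)$.

Call $i$ good if $t_i\le k^{-1/4}$. All but $O(\sqrt k)$ indices are good. For good $i$, write
\[ Q_i=(1-t_i)Q_i'+t_iQ_i'',\qquad Q_i'=\frac{\min(Q_i,P_i^*)}{1-t_i}, \]
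where $Q_i''$ is a probability measure. The density $dQ_i'/dP_i^*$ is at most $2$. It differs from $1$ by $O(t_i)$ in $L^1(P_i^*)$, and hence by $O(k^{-1/8})$ in $L^2(P_i^*)$. Under $Q_i'$, the variable $\sqrt kW_i$ therefore has variance $1+O(k^{-1/8})+o(1)$ and a bounded third absolute moment.

Sample from $Q$ by first choosing independently, for each good $i$, which of $Q_i'$ and $Q_i''$ to use. Let $J$ be the set of good indices for which $Q_i'$ is chosen. The mean of $k-|J|$ is $O(\sqrt k)$, so $|J|\ge k-k^{3/4}$ with probability $1-O(k^{-1/4})$. Condition on such a set $J$ and on all blocks outside it. Then $W$ is a constant plus a sum of independent variables. Their total variance is $1+O(k^{-1/8})+o(1)$, and their third absolute moments sum to $O(k^{-1/2})$. Among intervals of a given length, a normal law gives the largest mass to the one centered at its mean. Hence fact (b) yields, for fixed $a>0$,
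\[ Q(|W|\le a)\le2\Phi(a)-1+O(k^{-1/8})+o(1). \]
On the other hand, Lemma \ref{L1} gives $P(|W|\le a)\to2\Phi(a/\sqrt{1-\rho_0})-1$. Take $a=a_{\rho_0}$ and let $k\to\infty$. This proves that $\liminf d_{TV}(P,Q)\ge G(\rho_0)$.

{\it Regime III.} Both infima are nondecreasing in $b$. The comparison with $b'=\lceil Mn/\theta\rceil$ in the proof of Theorem \ref{tilted} therefore proves (i) when $\theta=O(n)$. It also proves (ii) when $n/\theta\to\infty$, since then $b'\to\infty$. Proposition \ref{caseC} (ii) proves (i) when $\theta/n\to\infty$.

It remains to prove (ii) when $n=O(\theta)$. Now $x\le1-c$ and $\lambda_2\asymp n^2/\theta\to\infty$. Since $n-S=\sum_{j>b}jC_j^n$ and $b\to\infty$, \eqref{var} and \eqref{neg} give
\[ \var(S)\le\theta\sum_{j>b}jx^j=o(\lambda_2). \]
Choose $h\to\infty$ with $\var(S)=o(h^2)$ and $h^2=o(\lambda_2)$. Let $\nu$ be the second marginal of $Q$. For fixed $M$, put
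\[ B=\Big\{{\bf a}_b:\Big|\sum_{j\le b}ja_j-\EE[S]\Big|\le h,\quad\nu(a_2)\le M\,\PP(Y_2=a_2)\Big\}. \]
The second condition fails with $P^*$-probability at most $1/M$. By Proposition \ref{caseC} (i) and Chebyshev's inequality, $P(B)\ge1-K/M-o(1)$. Once the other coordinates are fixed, the first condition allows at most $h+1$ values of $a_2$. Thus $Q(B)\le M(h+1)\max_m\PP(Y_2=m)\to0$. Letting $M\to\infty$ gives $d_{TV}(P,Q)\to1$.
\end{proof}

\begin{cor}
In Case A with $\theta\to\infty$, we have $d_b^{\rm ind}(n)\to0$ if and only if $b=o(n/\theta)$. If $b\theta/n\to t\in(0,\infty)$, then $d_b^{\rm ind}(n)$, $d_b^{\rm Po}(n)$ and $d_b^*(n)$ all converge to $G(1-(1+t)e^{-t})$.
\end{cor}

\begin{proof}
If $b=o(n/\theta)$, use Theorem \ref{tilted}. Along a subsequence with $b\theta/n\to t\in(0,\infty]$, we have $b\to\infty$ and $\rho\to1-(1+t)e^{-t}$, interpreted as $1$ for $t=\infty$. Theorems \ref{tilted} and \ref{opt} then apply.
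\end{proof}

\begin{rem}
Neither hypothesis in Theorem \ref{opt} (ii) can be omitted. For $b=1$, we have $d_b^{\rm ind}(n)=0$. If $n^2/\theta$ is bounded, then $G(\rho)\to1$, while $\PP(C_1^n=n)\ge e^{-n^2/(2\theta)}$. In that case, the constant vector $(n,0,\ldots,0)$ is at a distance bounded away from one. We have not determined the leading term of $d_b^{\rm ind}(n)$ for bounded $b\ge2$.
\end{rem}

\appendix
\section{Appendix. A local limit theorem}
The point $m=0$ must be excluded below. When $\theta$ grows slowly, the atom of $R$ at zero can be much larger than $1/s_R$.

\begin{lem}\label{llt}
In Regime II,
\[ \sup_{m\ge1}\Big|s_R\PP(R=m)-\phi\Big(\frac{m-\EE[R]}{s_R}\Big)\Big|\to0. \]
\end{lem}

\begin{proof}
Put $\chi(t)=\sum_{j>b}\lambda_je^{ijt}$ and $\Lambda=\chi(0)$. Then $\EE e^{itR}=e^{\chi(t)-\Lambda}$, $\Lambda\asymp\theta$ and $s_R\asymp b\sqrt\theta$. We first check that
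\[ \Big|\frac1{2b}\sum_{j=b+1}^{3b}e^{ijt}\Big|=\Big|\frac{\sin bt}{2b\sin(t/2)}\Big|\le1-c\min(1,b^2t^2)\qquad(|t|\le\pi). \]
For $|t|\ge\pi/b$, the middle expression is at most $1/2$. For $|t|\le\pi/b$, it is the average of $\cos(kt)$ over $k=\pm\frac12,\ldots,\pm(b-\frac12)$, and $1-\cos(kt)\ge2k^2t^2/\pi^2$. This proves the inequality. Since $\lambda_j\ge c\theta/b$ for $b<j\le3b$, it follows that
\begin{equation}\label{cf}
\Lambda-{\rm Re}\,\chi(t)\ge c\theta\min(1,b^2t^2)\qquad(|t|\le\pi).
\end{equation}

For $m\ge1$, Fourier inversion gives
\[ \PP(R=m)=e^{-\Lambda}\lambda_m1\{m>b\}+\frac1{2\pi}\int_{-\pi}^\pi e^{-\Lambda}\big(e^{\chi(t)}-1-\chi(t)\big)e^{-imt}\,dt. \]
The first term is at most $e^{-\Lambda}\theta/b=o(1/s_R)$. For $|t|>1/b$, the inequality $|e^z-1-z|\le|z|^2\max(1,e^{{\rm Re}\,z})$ and \eqref{cf} bound the integrand by $e^{-c\theta}|\chi(t)|^2$. By Parseval's identity, this range contributes at most
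\[ e^{-c\theta}\sum_{j>b}\lambda_j^2\le e^{-c\theta}\theta^2/b=o(1/s_R). \]
For $|t|\le1/b$, the terms $1+\chi(t)$ contribute $O((1+\Lambda)e^{-\Lambda}/b)=o(1/s_R)$. Substituting $t=y/s_R$ in what remains, we obtain, uniformly in $m\ge1$,
\[ s_R\PP(R=m)=\frac1{2\pi}\int_{|y|\le s_R/b}\EE\big[e^{iy(R-\EE[R])/s_R}\big]e^{-iy(m-\EE[R])/s_R}\,dy+o(1). \]
Since $\sum_{j>b}j^3\lambda_j/s_R^3=O(\theta^{-1/2})$, the characteristic function in this integral converges to $e^{-y^2/2}$. By \eqref{cf}, it is bounded by $e^{-cy^2}$ on the range of integration. As $s_R/b\to\infty$, dominated convergence proves the lemma.
\end{proof}

\end{document}
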